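\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\sP}{\mathscr P}
\newcommand{\sF}{\mathscr F}
\newcommand{\one}{\mathbf 1}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title[Rihaczek distributions for all exponents and weights]
{Multilinear Rihaczek distributions on Wiener amalgam spaces: all exponents and all moderate weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the boundedness of multilinear Rihaczek distributions from Wiener amalgam spaces to modulation and Fourier modulation spaces, for all exponents and all polynomially moderate weights. It follows that the main theorem of Guo and Zhao holds at the infinite exponents excluded in their work. We extend their local--global criterion and their self-improvement of the target space to larger classes of weights, and show by examples where these extensions stop. For power weights and Bessel potentials we find the exact range of exponents, with every endpoint, in every degree of multilinearity. An application is the exact range of Sobolev estimates for multilinear pseudodifferential operators with symbols in the Sj\"ostrand class.
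\end{abstract}
\maketitle

\section{INTRODUCTION}

Let $m,d\ge1$ and $D=(m+1)d$. A symbol $\sigma\in\cS'(\R^D)$ determines the operator
\[
K_\sigma(f_1,\dots,f_m)(x)=\int_{\R^{md}}\sigma(x,\vec\xi\,)\prod_{j=1}^m\widehat{f_j}(\xi_j)e^{2\pi ix\cdot\xi_j}\,d\vec\xi .
\]
Pairing with a test function $f_0$ gives
\begin{equation}\label{dual}
\br{K_\sigma(f_1,\dots,f_m),f_0}=\br{\sigma,R_m(f_0,\dots,f_m)},
\end{equation}
where
\[
R_m(f_0,\dots,f_m)(x,\vec\xi\,)=f_0(x)\prod_{j=1}^m\overline{\widehat{f_j}(\xi_j)}\,e^{-2\pi ix\cdot\xi_j}
\]
is the multilinear Rihaczek distribution. Thus an estimate for a whole class of symbols amounts to an estimate for $R_m$.

Sj\"ostrand \cite{Sj} proved that linear operators with symbols in $M^{\infty,1}$ are bounded on $L^2$. Cordero and Nicola \cite{CN} found the exponents for which symbols in $M^{p,q}$ act on $W(L^r,L^s)$, and Cunanan \cite{Cu} studied the loss of derivatives on $L^r$. For multilinear operators on modulation spaces see \cite{BGHO}. Kato, Miyachi and Tomita \cite{KMT1,KMT2} treated smooth symbols of $S_{0,0}$ type with general frequency weights. They characterized boundedness on $L^2$-based amalgam spaces, and in the bilinear case on Fourier-type amalgam spaces, by weighted convolution inequalities on $\Z^d$.

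The work closest to ours is that of Guo and Zhao \cite{GZ}. They study the estimate
\begin{equation}\label{B}
R_m:\prod_{j=0}^mW(L^{p_j},L^{q_j}_{\mu_j})(\R^d)\longrightarrow M^{p,q}_\Omega(\R^D),
\end{equation}
which they call BRWM, and its analogue BRWF with target $\sF M^{p,q}_\Omega$. As in their paper, an arrow means a norm inequality for Schwartz functions. Write the argument of $\Omega$ as $(z,\zeta)=((z_0,\vec z),(\zeta_0,\vec\zeta))$. Their main theorem \cite[Theorem 1.1]{GZ} concerns weights $\Omega=\prod_{j=0}^mw_j(z_j)$. It splits \eqref{B} into a local and a global condition. It also says, \emph{provided all $p_j$ and $q_j$ are finite}, that \eqref{B} improves itself in two ways: $L^{p_j}$ may be replaced by $L^{p_j\wedge2}$, and $M^{p,q}_\Omega$ by $M^{p\wedge q,q}_\Omega$.

In \cite[Theorems 3.1 and 5.1]{GZ} the first improvement is obtained for general weights, still with finite exponents. The other two conclusions are extended there under pointwise conditions M0--M2 on $\Omega$. Sharp exponents are found in the unweighted case, and with one Bessel potential when $m=1$ and $(p,q)=(1,\infty)$.

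We ask what holds with no restriction on the exponents or the weights. Throughout,
\[
0<p,q,q_j\le\infty,\qquad 1\le p_j\le\infty,\qquad \Omega\in\sP(\R^{2D}),\qquad\mu_j\in\sP(\R^d),
\]
where $\sP$ is the class of polynomially moderate weights. Boundedness is impossible if some $p_j<1$, as one sees by testing on an approximate identity.

For a finitely supported sequence $c$ on $\Z^d$ put
\[
\|c\|_{E_r}=\inf\big\{\|F\|_{L^r(\T^d)}:F\in C^\infty(\T^d),\ |\widehat F|\ge|c|\big\}.
\]
By Lemma \ref{hull}, $E_r$ is $\ell^2$ for $2\le r\le\infty$ and $\ell^\infty$ for $r=1$. For sequences $b=(b_0,\dots,b_m)$ on $\Z^d\times\Z^d$, and with $\Sigma\vec k=k_1+\dots+k_m$, put
\begin{equation}\label{T}
\cT(b)(k,n)=b_0(k_0,n_0+\Sigma\vec k)\prod_{j=1}^mb_j(k_0+n_j,k_j),\qquad k,n\in\Z^D .
\end{equation}

\begin{theorem}[Characterization for all exponents and weights]\label{main}
The following statements are equivalent.
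\begin{enumerate}
\item The boundedness \eqref{B} holds.
\item The boundedness \eqref{B} holds with every $p_j$ replaced by $p_j\wedge2$.
\item For all finitely supported $b_0,\dots,b_m$,
\begin{equation}\label{D}
\|\cT(b)\|_{\ell^{p,q}_\Omega}\lesssim\prod_{j=0}^m\Big\|\big(\|b_j(k,\cdot)\|_{E_{p_j}}\big)_{k\in\Z^d}\Big\|_{\ell^{q_j}_{\mu_j}} .
\end{equation}
\end{enumerate}
The same is true for the target $\sF M^{p,q}_\Omega$, with $\cT(b)(n,-k)$ in place of $\cT(b)(k,n)$.
\end{theorem}

Discrete inequalities of this type occur in \cite[Section 5]{GZ}. There the exponent $2$ comes from Khinchin's inequality, which is the reason for the finiteness assumption. We use instead the theorem of de Leeuw, Kahane and Katznelson \cite{LKK}, with Nazarov's proof \cite{Na}. For $1<r<2$ we have no explicit formula for $E_r$, and Proposition \ref{nosym} shows that no rearrangement invariant norm can take its place.

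Next, suppose that $\Omega(z,\zeta)=U(z_0,\vec\zeta)\,w(\vec z,\zeta_0)$ with $U,w\in\sP(\R^D)$. The local and global conditions are
\begin{gather}
\Big\|c_0(n_0+\Sigma\vec k)\prod_{j=1}^mc_j(k_j)\,w(\vec k,n_0)\Big\|_{\ell^p_{\vec k}\ell^q_{n_0}}\lesssim\prod_{j=0}^m\|c_j\|_{E_{p_j}},\tag{L}\\
\Big\|u_0(k_0)\prod_{j=1}^mu_j(k_0+n_j)\,U(k_0,\vec n)\Big\|_{\ell^r_{k_0}\ell^q_{\vec n}}\lesssim\prod_{j=0}^m\|u_j\|_{\ell^{q_j}_{\mu_j}}.\tag{G$_r$}
\end{gather}

\begin{theorem}[Local--global criterion]\label{split}
For such a weight,
\[
\mathrm{(L)}\text{ and }(\mathrm G_{p\wedge q})\ \Longrightarrow\ \eqref{B}\ \Longrightarrow\ \mathrm{(L)}\text{ and }(\mathrm G_p).
\]
If $p\le q$, or if $w$ does not depend on $\zeta_0$, then \eqref{B} is equivalent to $\mathrm{(L)}$ and $(\mathrm G_{p\wedge q})$.
\end{theorem}

The case $p\le q$ is a discrete form of \cite[Theorem 3.1]{GZ}. For $p>q$ we need no condition on $U$, and the correct global exponent turns out to be $q$. In general neither implication can be reversed (Remark \ref{examples}). For $q=\infty$ there is a local--global criterion for every $\Omega$ (Proposition \ref{fibre}).

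For $1\le r\le\infty$ write
\[
\alpha(r)=1-\frac1{r\wedge2},\qquad \beta(r)=\frac1{r\wedge2}\quad(r>1),\qquad\beta(1)=0 .
\]

\begin{theorem}[Self-improvement of the target]\label{target}
Let $p>q$, let $\Omega$ be independent of $\zeta_0$, and put $I=\{1\le j\le m:\alpha(p_j)<1/q\}$. Then \eqref{B} implies $\alpha(p_0)\ge1/q$. It also implies boundedness into $M^{q,q}_\Omega$ in each of the following cases:
\begin{enumerate}
\item[(i)] $|I|\le1$, with no further condition on $\Omega$;
\item[(ii)] $\Omega=U(z_0,\vec\zeta)\prod_{j=1}^mw_j(z_j)$ with $U,w_j\in\sP$.
\end{enumerate}
Whenever $|I|\ge2$ and $\alpha(p_0)\ge1/q$, there are weights $\Omega=w(\vec z)$ and $\mu_j$ for which \eqref{B} holds but boundedness into $M^{q,q}_\Omega$ fails.
\end{theorem}

Apply the first equivalence in \cite[Theorem 1.1]{GZ} to the improved exponents given by Theorems \ref{main} and \ref{target}. This shows that the whole of that theorem holds without its finiteness assumption. The same follows for its Fourier modulation counterpart \cite[Theorem 1.3]{GZ}.

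Our last theorem makes the criterion explicit for power weights. Let $J_s=(I-\Delta)^{-s/2}$ and $\|f\|_{J_sX}=\|J_{-s}f\|_X$. Given $s_j,t_j\in\R$, put
\[
\alpha_j=\alpha(p_j)+\frac{s_j}d,\qquad\beta_j=\beta(p_j),\qquad\gamma_j=\frac1{q_j}+\frac{t_j}d,\qquad\eta_j=\frac1{q_j}.
\]
Order pairs lexicographically: $(\alpha,\beta)\succeq(\alpha',\beta')$ means that $\alpha>\alpha'$, or that $\alpha=\alpha'$ and $\beta\ge\beta'$. Define subsets of $\{0,\dots,m\}$ by
\[
S=\{j:(\alpha_j,\beta_j)\not\succeq(1/p,1/p)\},\qquad\Gamma=\{j:\gamma_j>1/q\}.
\]
Finally let $q_*=q$ if $q<\infty$, and $q_*=p$ if $q=\infty$.

\begin{theorem}[Sharp exponents for power weights]\label{sharp}
Let $\mu_j=\br\cdot^{t_j}$. The boundedness
\begin{equation}\label{P}
R_m:\prod_{j=0}^mJ_{s_j}W(L^{p_j},L^{q_j}_{\mu_j})\longrightarrow M^{p,q}
\end{equation}
holds if and only if $\mathrm{(A)}$ holds and, in case $p<q$, both $\mathrm{(B)}$ and $\mathrm{(C)}$ hold.
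\begin{enumerate}
\item[(A)] For every $j$ we have $s_j,t_j\ge0$, $(\alpha_j,\beta_j)\succeq(\frac1q,\frac1q)$ and $(\gamma_j,\eta_j)\succeq(\frac1q,\frac1q)$.
\item[(B)] If $|S|\ge2$, then
\[
\sum_{j\in S}\Big(\frac1p-\alpha_j\Big)\le\frac1p-\frac1q .
\]
In case of equality, $\alpha_j<1/p$ for all $j\in S$ and $\sum_{j\in S}\beta_j\ge1/q_*$.
\item[(C)] We have
\[
\sum_{j\in\Gamma}\Big(\gamma_j-\frac1q\Big)\ge\frac1p-\frac1q .
\]
In case of equality, $\sum_{j\in\Gamma}\eta_j\ge1/p$ if $|\Gamma|=1$, and $\sum_{j\in\Gamma}\eta_j\ge1/q_*$ if $|\Gamma|\ge2$.
\end{enumerate}
\end{theorem}

For $j\ge1$, the potential $J_{s_j}$ has the same effect as a factor $\br{z_j}^{-s_j}$ in $\Omega$ (Proposition \ref{disc}). By \eqref{D}, a power of $\br{z_0}$ can be absorbed into $\mu_0$. So Theorem \ref{sharp} settles all power weights in the class of \cite[Theorem 1.1]{GZ}. The case $s_j=t_j=0$ is \cite[Theorem 1.2]{GZ}. For $m=1$ the global condition is a weighted Young inequality of the kind classified in \cite{GFWZ}. We do not compute exponents for weights such as $\br\zeta^s$, although Theorem \ref{main} applies to them.

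Section 2 collects the tools, and Section 3 proves Theorem \ref{main}. Theorems \ref{split}, \ref{target} and \ref{sharp} are proved in Sections 4, 5 and 6. Section 7 contains the application to the Sj\"ostrand class.

\textbf{Notations:} Implicit constants may depend on the dimensions, exponents, weights and windows. We write $\br x=(1+|x|^2)^{1/2}$, $Q=[-1/2,1/2)^d$ and $B_R=\{n\in\Z^d:|n|\le R\}$, always with $R\ge2$. The unit mass at $\nu$ is $\delta_\nu$, and $\|c\|_r$ is the $\ell^r$ norm, with $1/0=\infty$. In $\ell^p_x\ell^q_y$ the norm in $x$ is taken first. Sequences in discrete inequalities are finitely supported. We call $b(k,\cdot)$ a \emph{row} of $b$.

\section{PRELIMINARIES}

\subsection{Time-frequency representations}
Let $T_xf=f(\cdot-x)$, $M_\xi f(t)=e^{2\pi it\cdot\xi}f(t)$ and $V_\phi f(x,\xi)=\br{f,M_\xi T_x\phi}$. Formula \eqref{T} also makes sense for functions on $\R^{2d}$. It has the form $\cT(b)=(b_0\otimes\dots\otimes b_m)\circ A$, where $A$ is a linear automorphism of $\R^{2D}$ with $A\Z^{2D}=\Z^{2D}$. For Schwartz functions and $\Phi=R_m(\phi_0,\dots,\phi_m)$ one has
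\begin{equation}\label{stft}
|V_\Phi R_m(f_0,\dots,f_m)|=|\cT(V_{\phi_0}f_0,\dots,V_{\phi_m}f_m)|;
\end{equation}
see \cite{BGHO} or \cite[Lemma 2.4]{GZ}.

\subsection{Function spaces}
The class $\sP$ consists of the positive continuous functions $\omega$ with $\omega(x+y)\le C\br x^L\omega(y)$ for some $C,L$. For a nonzero Schwartz window $\Phi$, set
\begin{gather*}
\|F\|_{M^{p,q}_\Omega}=\|V_\Phi F(z,\zeta)\Omega(z,\zeta)\|_{L^p_zL^q_\zeta},\qquad
\|F\|_{\sF M^{p,q}_\Omega}=\|V_\Phi F(\zeta,-z)\Omega(z,\zeta)\|_{L^p_zL^q_\zeta},\\
\|G\|_{\ell^{p,q}_\Omega}=\|G(k,n)\Omega(k,n)\|_{\ell^p_k\ell^q_n},\qquad
\|f\|_{W(L^r,L^s_\mu)}=\big\|\mu(k)\|f\|_{L^r(k+Q)}\big\|_{\ell^s_k}.
\end{gather*}
We use two results of \cite{GS}, valid for all $0<p,q\le\infty$. Different windows give equivalent quasi-norms, and
\begin{equation}\label{sample}
\big\|V_\Phi F|_{\Z^{2D}}\big\|_{\ell^{p,q}_\Omega}\lesssim\|F\|_{M^{p,q}_\Omega}.
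\end{equation}
Applied to $\sF^{-1}F$, they give the corresponding facts for $\sF M^{p,q}_\Omega$.

Let $g^*(1)\ge g^*(2)\ge\cdots$ be the decreasing rearrangement of $|g|$. For $\alpha,\beta\ge0$ define the Lorentz functional
\[
\|g\|_{(\alpha,\beta)}=\big\|\big(2^{l\alpha}g^*(2^l)\big)_{l\ge0}\big\|_{1/\beta}.
\]
Then $\|g\|_{(\alpha,\alpha)}\sim\|g\|_{1/\alpha}$, and $\|g\|_{(\alpha',\beta')}\lesssim\|g\|_{(\alpha,\beta)}$ if $(\alpha,\beta)\succeq(\alpha',\beta')$. Since $(gh)^*(2i-1)\le g^*(i)h^*(i)$, sequences on $\Z^d$ satisfy
\begin{equation}\label{shift}
\|\br\cdot^{-s}g\|_{(\alpha+s/d,\beta)}\lesssim\|g\|_{(\alpha,\beta)},\qquad s\ge0 .
\end{equation}

\subsection{Majorants of Fourier coefficients}

\begin{lemma}\label{hull}
Let $1\le r\le\infty$.
\begin{enumerate}
\item[(i)] $\|\delta_\nu\|_{E_r}=1$, $\|c\|_{1/\alpha(r)}\le\|c\|_{E_r}$ and $\|c\|_{(\alpha(r),\beta(r))}\lesssim\|c\|_{E_r}$.
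\item[(ii)] $\|c\|_{E_1}=\|c\|_\infty$, and $\|c\|_2\le\|c\|_{E_r}\le3^{3/2}\|c\|_2$ for $r\ge2$.
\item[(iii)] $\|\one_{B_R}\|_{E_r}\lesssim R^{d\alpha(r)}$ and $\|\br\cdot^{-d\alpha(r)}\one_{B_R}\|_{E_r}\lesssim(\log R)^{\beta(r)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the Hausdorff--Young inequality and Paley's refinement $\|\widehat F\|_{\ell^{r',r}}\lesssim\|F\|_{L^r}$, $1<r\le2$; see \cite[Chapter XII]{Zy}. For $r=1$, part (ii) follows by using multiples of Fej\'er kernels.

For $r\ge2$ it suffices to treat $r=\infty$. This is the theorem of \cite{LKK}, and we recall Nazarov's argument \cite{Na}. Assume $c\ge0$ and $\|c\|_2=1$. The Hessian of $\Psi(v)=(1+|v|^2)^{1/2}$ on $\mathbb C=\R^2$ has least eigenvalue $\Psi(v)^{-3}$. Hence
\[
\Psi(v')\ge\Psi(v)+\frac{\operatorname{Re}\big(\bar v(v'-v)\big)}{\Psi(v)}+\frac{|v'-v|^2}{2(1+|v|^2+|v'|^2)^{3/2}} .
\]
Choose signs so that $g(x)=\sum_n\pm c(n)e^{2\pi in\cdot x}$ maximizes $\int_{\T^d}\Psi(g)$. The function $F=g/\Psi(g)$ is smooth and $|F|\le1$. Let $g_n$ be $g$ with the $n$th sign reversed. Maximality and Jensen's inequality give
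\begin{align*}
0&\ge-2c(n)|\widehat F(n)|+2c(n)^2\int_{\T^d}(1+|g|^2+|g_n|^2)^{-3/2}\\
&\ge-2c(n)|\widehat F(n)|+2\cdot3^{-3/2}c(n)^2 .
\end{align*}
Thus $|\widehat F|\ge3^{-3/2}c$.

By (ii), part (iii) needs proof only for $1<r<2$. Take a smooth $\psi$ supported in the interior of $Q$, with $\widehat\psi\ge0$ everywhere and $\widehat\psi\ge1$ on the unit ball. For $\lambda\ge1$ let $P_\lambda$ be the periodization of $\lambda^d\psi(\lambda\,\cdot)$. Then $\widehat{P_R}\ge\one_{B_R}$ and $\|P_R\|_{L^r}\sim R^{d/r'}$.

Next let $F=\sum\lambda^{-d/r'}P_\lambda$, summed over $\lambda=1,2,4,\ldots$ with $\lambda\le2R$. Then $\widehat F\gtrsim\br\cdot^{-d/r'}$ on $B_R$, and $|F(x)|\lesssim\min(R,|x|^{-1})^{d/r}$ on $Q$. Therefore $\|F\|_{L^r}^r\lesssim\log R$.
\end{proof}

\section{Characterization of BRWM and BRWF: passage to the torus}

\subsection{Discretization of the target norm}
Write $N_\Omega(b)=\|\cT(b)\|_{\ell^{p,q}_\Omega}$. This quantity increases with each $|b_j|$, and $N_\Omega^{\min(1,p,q)}$ is countably subadditive in each argument. Translating $b_j$ by $h\in\Z^{2d}$ translates $\cT(b)$ by a lattice vector of length $O(|h|)$. So it increases $N_\Omega$ by at most a factor polynomial in $\br h$. Consequently, with $\rho_L=\br\cdot^{-L}$ and $L$ large,
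\begin{equation}\label{conv}
N_\Omega(\rho_L*|b_0|,\dots,\rho_L*|b_m|)\lesssim N_\Omega(b).
\end{equation}

Fix a real smooth $\chi$, supported in the interior of $Q$, with $\sum_{y\in\frac12\Z^d}(T_y\chi)^2=1$. For $y\in\{0,\frac12\}^d$ let $C_yf$ be the restriction of $V_{T_y\chi}f$ to $\Z^{2d}$. For $s=(s_0,\dots,s_m)$ let
\[
\Omega_s(z,\zeta)=\br{\zeta_0+\Sigma\vec z}^{-s_0}\prod_{j=1}^m\br{z_j}^{-s_j}.
\]

\begin{proposition}\label{disc}
For Schwartz functions $f_0,\dots,f_m$,
\begin{align*}
\|R_m(J_{s_0}f_0,\dots,J_{s_m}f_m)\|_{M^{p,q}_\Omega}
&\sim\sum_{y_0,\dots,y_m}N_{\Omega\Omega_s}(C_{y_0}f_0,\dots,C_{y_m}f_m)\\
&\sim\|R_m(f_0,\dots,f_m)\|_{M^{p,q}_{\Omega\Omega_s}} .
\end{align*}
\end{proposition}

\begin{proof}
The row $C_yf(k,\cdot)$ consists of the Fourier coefficients of the periodization $F_{y,k}$ of $f\,T_{k+y}\chi$. Since $F_{y,k}T_{k+y}\chi=f\,(T_{k+y}\chi)^2$, we have
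\[
f=\sum_y\sum_{k,n\in\Z^d}C_yf(k,n)\,M_nT_{k+y}\chi
\]
with convergence in $\cS$. For $t\in\R$,
\[
J_tM_nT_{k+y}\chi=\br n^{-t}M_nT_{k+y}\psi_n,\qquad\widehat{\psi_n}(\xi)=\br n^t\br{2\pi(\xi+n)}^{-t}\widehat\chi(\xi).
\]
The functions $\psi_n$ form a bounded subset of $\cS$. Hence, for a fixed Schwartz window $\phi$ and any $L$,
\[
|V_\phi J_tf(x,\xi)|\lesssim\sum_y\sum_{k,n}\rho_L(x-k,\xi-n)\br n^{-t}|C_yf(k,n)| .
\]
Insert this in \eqref{stft}. Both $\rho_L$ and $\Omega$ change by bounded factors under bounded translations, so the integrals over unit cubes are controlled by the lattice values. Now \eqref{conv} bounds the first quantity in the proposition by the second.

The second quantity is bounded by the third by \eqref{stft} and \eqref{sample}, with $\phi_j=T_{y_j}\chi$. Finally, apply the resulting inequality with $-s$, $\Omega\Omega_s$ and $J_{s_j}f_j$ in place of $s$, $\Omega$ and $f_j$. This bounds the third quantity by the first.
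\end{proof}

\subsection{Proof of Theorem \ref{main}}

\textbf{The proof of $(3)\Longrightarrow(1)$.}
Let $b_j$ be the restriction of $C_{y_j}f_j$ to a finite set. In the notation of the last proof,
\[
\|b_j(k,\cdot)\|_{E_{p_j}}\le\|F_{y_j,k}\|_{L^{p_j}(\T^d)}\lesssim\|f_j\|_{L^{p_j}(k+3Q)} .
\]
So the right side of \eqref{D} is bounded by the product of the amalgam norms. Let the finite sets increase to $\Z^{2d}$ and apply Proposition \ref{disc} with $s=0$.

\textbf{The proof of $(1)\Longrightarrow(3)$.}
By subadditivity we may assume that, for each $j$, the nonzero rows of $b_j$ have their indices in one coset $\Lambda_j$ of $2\Z^d$. For $k\in\Lambda_j$ choose $F_{j,k}\in C^\infty(\T^d)$ with
\[
|\widehat{F_{j,k}}|\ge|b_j(k,\cdot)|,\qquad\|F_{j,k}\|_{L^{p_j}(\T^d)}\le2\|b_j(k,\cdot)\|_{E_{p_j}} .
\]
Take a real $\phi\in C_c^\infty((-1,1)^d)$ with $\sum_{l\in\Z^d}(T_l\phi)^2=1$, and put
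\[
f_j=\sum_{k\in\Lambda_j}F_{j,k}\,T_k\phi\in C_c^\infty(\R^d).
\]
The amalgam norm of $f_j$ is bounded by the $j$th factor on the right of \eqref{D}. The functions $T_k\phi$, $k\in\Lambda_j$, have disjoint supports. Thus for $k\in\Lambda_j$ and $n\in\Z^d$,
\[
V_\phi f_j(k,n)=\int_{\R^d}\phi(t-k)^2F_{j,k}(t)e^{-2\pi in\cdot t}\,dt=\widehat{F_{j,k}}(n).
\]
So $|b_j|\le|V_\phi f_j|$ on $\Z^{2d}$. By \eqref{stft} and \eqref{sample}, $N_\Omega(b)\lesssim\|R_m(f_0,\dots,f_m)\|_{M^{p,q}_\Omega}$, which gives \eqref{D}.

\textbf{The remaining assertions.}
By Lemma \ref{hull}(ii), statement (3) is unchanged when $p_j$ is replaced by $p_j\wedge2$. Hence $(2)\Longleftrightarrow(3)$. For the target $\sF M^{p,q}_\Omega$, put $N_\Omega(b)=\|\cT(b)(n,-k)\Omega(k,n)\|_{\ell^p_k\ell^q_n}$. This functional also satisfies \eqref{conv} and the sampling inequality. The proof of Proposition \ref{disc} for $s=0$, and the two implications above, then apply unchanged. \qed

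\subsection{The role of $E_r$ for $1<r<2$}

\begin{proposition}\label{nosym}
Let $1<r<2$. The equivalence $(1)\Longleftrightarrow(3)$ in Theorem \ref{main} fails for some weight if $E_r$ is replaced by any quasi-norm $X$ invariant under permutations of $\Z^d$.
\end{proposition}

\begin{proof}
Take $m=1$, $p_1=r$, all other exponents equal to $2$, $\mu_j=1$ and $\Omega=w(z_1)$. Then \eqref{D} says that $\|wc\|_2\lesssim\|c\|_{E_r}$.

This holds for the moderate weight $w(\xi)=\sup_{l\ge0}\br{\xi-2^le}^{-d}$, where $e=(1,0,\dots,0)$. Indeed, the inequality for lacunary series \cite[Chapter V]{Zy} gives $\sum_l|\widehat F(2^le+h)|^2\lesssim\|F\|_{L^r}^2$ uniformly in $h\in\Z^d$. Multiply by $\br h^{-2d}$ and sum over $h$.

If $X$ could replace $E_r$, we would get $\|wc\|_2\lesssim\|c\|_X$. Since $w=1$ at infinitely many lattice points, permutation invariance gives $\|c\|_2\lesssim\|c\|_X$. The criterion for the constant weight then gives $\|c\|_2\lesssim\|c\|_{E_r}$, contrary to Lemma \ref{hull}(iii).
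\end{proof}

\section{Local and global conditions}

\subsection{Proof of Theorem \ref{split}}
We work with \eqref{D}.

\textbf{``Only if'' part.}
The choice $b_j(k,n)=\delta_0(k)c_j(n)$ gives (L), and the choice $b_j(k,n)=u_j(k)\delta_0(n)$ gives $(\mathrm G_p)$. Suppose that $w$ does not depend on $\zeta_0$. Keep the second choice for $j\ge1$, but take $b_0(k,n)=u_0(k)\delta_k(n)$. Then $\cT(b)(k,n)$ vanishes unless $\vec k=0$ and $k_0=n_0$. The summation in $k_0$ therefore moves into the outer norm, and we obtain $(\mathrm G_q)$ as well.

\textbf{``If'' part.}
Put $r=p\wedge q$, $u_j(k)=\|b_j(k,\cdot)\|_{E_{p_j}}$ and
\[
H(k_0,n_0,\vec n)=\|\cT(b)(k,n)\,w(\vec k,n_0)\|_{\ell^p_{\vec k}} .
\]
By (L), $\|H\|_{\ell^q_{n_0}}\lesssim u_0(k_0)\prod_{j=1}^mu_j(k_0+n_j)$. The inclusion $\ell^r\subset\ell^p$ and Minkowski's inequality give
\[
N_\Omega(b)\le\|UH\|_{\ell^r_{k_0}\ell^q_{n_0}\ell^q_{\vec n}}\le\|UH\|_{\ell^q_{n_0}\ell^r_{k_0}\ell^q_{\vec n}} .
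\]
Now apply $(\mathrm G_r)$. \qed

\begin{remark}\label{examples}
Let $m=1$, $p_j=2$ and $\mu_j=1$.

(a) Take $p=q_0=q_1=\infty$, $q=2$ and $U=\br{\zeta_1}^{-d}$. Then $(\mathrm G_\infty)$ holds and $(\mathrm G_2)$ fails. Condition (L) holds both for $w=1$ and for $w=\br{\zeta_0}^{-d}$. For the first weight, \eqref{B} fails by Theorem \ref{split}. For the second it holds, because $N_\Omega(b)\lesssim\|b_0\|_\infty\|b_1\|_\infty$. So neither implication in Theorem \ref{split} can be reversed in general. In particular, the criterion of \cite[Theorem 3.1]{GZ} becomes false if their condition M1 is simply dropped.

(b) Take all exponents equal to $2$ and $\Omega=\min(\br{z_0},\br{z_1})$. The conditions in \cite{GZ} involve only the restrictions of $\Omega$ to $z_0=0$ and to $z_1=0$. These are constant, so the conditions hold. But \eqref{D} fails on point masses, since $\Omega$ is unbounded. Thus that criterion does not extend to all weights depending only on $z$.
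\end{remark}

\subsection{Arbitrary weights when $q=\infty$}
For $k_0\in\Z^d$ and $n\in\Z^D$, let $C(k_0,n)\in(0,\infty]$ be the best constant in the local inequality
\[
\Big\|c_0(n_0+\Sigma\vec k)\prod_{j=1}^mc_j(k_j)\,\Omega((k_0,\vec k),n)\Big\|_{\ell^p_{\vec k}}\le C(k_0,n)\prod_{j=0}^m\|c_j\|_{E_{p_j}} .
\]

\begin{proposition}\label{fibre}
Let $q=\infty$ and $1/\rho=\max\big(0,1/p-\sum_{j=0}^m1/q_j\big)$. Then \eqref{B} holds if and only if
\[
\sup_{n\in\Z^D}\bigg\|\frac{C(k_0,n)}{\mu_0(k_0)\prod_{j=1}^m\mu_j(k_0+n_j)}\bigg\|_{\ell^\rho_{k_0}}<\infty .
\]
\end{proposition}

\begin{proof}
Fix $n$. Different values of $k_0$ in \eqref{T} involve different rows of each $b_j$. So the rows may be chosen almost extremal for finitely many $k_0$ at once, with prescribed norms $u_j(k)$. Hence \eqref{D} is equivalent to
\[
\Big\|C(k_0,n)u_0(k_0)\prod_{j=1}^mu_j(k_0+n_j)\Big\|_{\ell^p_{k_0}}\lesssim\prod_{j=0}^m\|u_j\|_{\ell^{q_j}_{\mu_j}}
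\]
uniformly in $n$. H\"older's inequality and its converse finish the proof.
\end{proof}

\section{Self-improvement of the target space}

We prove Theorem \ref{target}. Write $N^{p,q}$ for $N_\Omega$ to show the exponents. Take $b_0(k,n)=\delta_0(k)c(n)$ and $b_j=\delta_{(0,0)}$ for $j\ge1$ in \eqref{D}. This gives $\|c\|_q\lesssim\|c\|_{E_{p_0}}$, so $\alpha(p_0)\ge1/q$ by Lemma \ref{hull}(iii).

\subsection{Case (i)}
Since $\Omega$ does not depend on $n_0$,
\[
N^{q,q}(b)^q=\sum_{k_0,\vec k,\vec n}\|b_0(k_0,\cdot)\|_q^q\prod_{j=1}^m|b_j(k_0+n_j,k_j)|^q\;\Omega(k,(0,\vec n))^q .
\]
This expression is linear in each $|b_j|^q$, with nonnegative coefficients. Take the indices $j\in\{1,\dots,m\}\setminus I$ in turn. In every nonzero row of $b_j$, move the whole $\ell^q$ mass to a point of its support where the coefficient is largest. This does not decrease $N^{q,q}$.

The possible values of $\Sigma\vec k$ lie in a finite set. Let $M$ be an integer larger than its diameter, and replace each row $b_0(k,\cdot)$ by $\|b_0(k,\cdot)\|_q\,\delta_{Mk}$. This leaves $N^{q,q}$ unchanged. Call the resulting sequences $b'$. By Lemma \ref{hull}(i), none of these steps increases the $E_{p_j}$ norm of a row.

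Fix $n$ and suppose that $\cT(b')(k,n)\ne0$. The equation $n_0+\Sigma\vec k=Mk_0$ determines $k_0$ and $\Sigma\vec k$. Then $k_j$ is determined for each $j\notin I$, because the row $b_j'(k_0+n_j,\cdot)$ is a point mass. At most one index remains, and it is determined by $\Sigma\vec k$. So the inner norm has at most one nonzero term, and
\[
N^{q,q}(b)\le N^{q,q}(b')=N^{p,q}(b').
\]
Thus \eqref{D} for $(p,q)$ implies \eqref{D} for $(q,q)$.

\subsection{Case (ii)}
Theorem \ref{split} gives (L) and $(\mathrm G_q)$. Put $w_0=1$. Taking all but one of the $c_i$ equal to $\delta_0$ in (L), we obtain $\|w_jc\|_q\lesssim\|c\|_{E_{p_j}}$ for each $j$. When $p$ is replaced by $q$, the left side of (L) equals $\prod_j\|w_jc_j\|_q$. So (L) holds for $(q,q)$, and Theorem \ref{split} applies again.

\subsection{The counterexample}
We may assume that $1,2\in I$. Note that $2\le q<\infty$. Choose a finite $r\in(q,p]$ with $1/r\ge\alpha(p_1),\alpha(p_2)$, and then $s>0$ with
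\[
\frac1q+\frac1r<\frac sd+\alpha(p_1)+\alpha(p_2)<\frac2q .
\]
Put $U=1$, $w=\br{(z_1,z_2)}^{-s}\prod_{j\ge3}\br{z_j}^{-d}$ and $\mu_j=\br\cdot^d$. Then $(\mathrm G_q)$ holds, because $\ell^{q_j}_{\mu_j}\subset\ell^q$. Since $q\le r\le p$, the left side of (L) is at most
\[
\|c_0\|_q\,\|H\|_q\prod_{j\ge3}\|\br\cdot^{-d}c_j\|_q,\qquad
H(l)=\Big(\sum_{k_1+k_2=l}\frac{|c_1(k_1)c_2(k_2)|^r}{\br{(k_1,k_2)}^{sr}}\Big)^{1/r}.
\]
The factors other than $\|H\|_q$ are controlled by Lemma \ref{hull}(i). Let $H_R$ be the part of $H$ coming from $R/2\le\br{(k_1,k_2)}<R$. It is supported in $B_{2R}$, so H\"older's inequality gives
\begin{align*}
\|H_R\|_q&\lesssim R^{d(1/q-1/r)-s}\|c_1\one_{B_R}\|_r\|c_2\one_{B_R}\|_r\\
&\lesssim R^{d(1/q+1/r-\alpha(p_1)-\alpha(p_2))-s}\|c_1\|_{E_{p_1}}\|c_2\|_{E_{p_2}} .
\end{align*}
This is summable over $R=2,4,8,\ldots$. Hence (L), and with it \eqref{B}, holds.

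For the exponents $(q,q)$, take $c_1=c_2=\one_{B_R}$ and all other $c_j=\delta_0$. Then (L) would give $R^{2d/q-s}\lesssim R^{d(\alpha(p_1)+\alpha(p_2))}$, which is false. \qed

\section{Sharp exponents for power weights}

\subsection{Two lemmas}
Let $\|\cdot\|_X$ be a finite nonnegative functional on finitely supported nonnegative sequences on $\Z^d$. For $\alpha,\beta\ge0$, we say that $X$ has \emph{type $(\alpha,\beta)$} if
\begin{equation}\label{type}
\|g\|_{(\alpha,\beta)}\lesssim\|g\|_X,\qquad\|\one_{B_R}\|_X\lesssim R^{d\alpha},\qquad\|\br\cdot^{-d\alpha}\one_{B_R}\|_X\lesssim(\log R)^\beta .
\end{equation}

\begin{lemma}\label{types}
If $s_j,t_j\ge0$, then
\[
\|g\|_{X_j}=\|\br\cdot^{s_j}g\|_{E_{p_j}}\qquad\text{and}\qquad\|g\|_{Y_j}=\|\br\cdot^{t_j}g\|_{q_j}
\]
have types $(\alpha_j,\beta_j)$ and $(\gamma_j,\eta_j)$, respectively. If $X$ has type $(\alpha,\beta)$, then $\|g\|_q\lesssim\|g\|_X$ holds if and only if $(\alpha,\beta)\succeq(1/q,1/q)$.
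\end{lemma}

\begin{proof}
The first assertion follows from \eqref{shift}, together with Lemma \ref{hull} for $X_j$ and a direct computation for $Y_j$. In the second, sufficiency is the embedding between Lorentz functionals. For necessity, the first test sequence in \eqref{type} gives $\alpha\ge1/q$. If $\alpha=1/q$, the second gives $\beta\ge1/q$.
\end{proof}

The next lemma is a known form of multilinear real interpolation; see Janson \cite{Ja} and Christ's appendix to \cite{Pe}. We include a proof.

\begin{lemma}\label{interp}
Let $\Lambda(g_1,\dots,g_N)$, $N\ge2$, be a multilinear form with nonnegative kernel on a product of countable sets. Let $\kappa_1=1,\kappa_2,\dots,\kappa_N$ be positive integers, and let $a_i^0>0$. Suppose that $\Lambda(g)\le\prod_i\|g_i\|_{1/a_i}$ for all nonnegative $g_i$ and all $a$ near $a^0$ with $\sum_i\kappa_i(a_i-a_i^0)=0$. If $\beta_i\ge0$ and $\sum_i\beta_i\ge1$, then
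\[
\Lambda(g)\lesssim\prod_i\|g_i\|_{(a_i^0,\beta_i)} .
\]
The constant depends on $\Lambda$ only through the neighbourhood of $a^0$.
\end{lemma}

\begin{proof}
Arrange the entries of $g_i$ in decreasing order, and let $g_{i,l}$ retain those with rank in $[2^l,2^{l+1})$. Put $x_i(l)=2^{la_i^0}g_i^*(2^l)$ for $l\ge0$, and $x_i(l)=0$ for $l<0$. Then $\|g_{i,l}\|_{1/a_i}\le2^{l(a_i-a_i^0)}x_i(l)$.

Write $l_i=\kappa_i\tau+e_i$, where $\tau=l_1$ and $e_1=0$. For a small fixed $\varepsilon>0$, choose $a_i=a_i^0-\varepsilon\operatorname{sgn}e_i$ for $i\ge2$, and determine $a_1$ from the constraint. This gives
\[
\Lambda(g_{1,l_1},\dots,g_{N,l_N})\le2^{-\varepsilon\sum_i|e_i|}\prod_ix_i(\kappa_i\tau+e_i).
\]
By H\"older's inequality and $\sum_i\beta_i\ge1$, the sum of the product over $\tau$ is at most $\prod_i\|x_i\|_{1/\beta_i}$. The sum over $e_2,\dots,e_N$ converges.
\end{proof}

\subsection{The local inequality}

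\begin{proposition}\label{local}
Let $p=1<q\le\infty$, and let $X_j$ have type $(\alpha_j,\beta_j)\succeq(1/q,1/q)$. Then
\begin{equation}\label{young}
\|g_0*\dots*g_m\|_q\lesssim\prod_{j=0}^m\|g_j\|_{X_j}
\end{equation}
holds if and only if $\mathrm{(B)}$ holds.
\end{proposition}

\begin{proof}
For $j\notin S$ we have $\|g_j\|_1\lesssim\|g_j\|_{X_j}$. These factors can be removed, by Young's inequality in one direction and by taking $g_j=\delta_0$ in the other. The case $|S|\le1$ then follows from Lemma \ref{types}. Let $N=|S|\ge2$. From now on $j$ runs over $S$, so that $\alpha_j\le1$.

\textbf{``If'' part.}
Young's inequality bounds the $\ell^{1/\theta}$ norm of the convolution by $\prod_j\|g_j\|_{1/a_j}$ whenever $a_j,\theta\in[0,1]$ and $\sum_j(1-a_j)=1-\theta$. If the inequality in (B) is strict, take $\theta=1/q$ and $a_j=\alpha_j-\varepsilon$, with the $\varepsilon>0$ that gives this identity.

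In the case of equality all $\alpha_j<1$, and therefore all $\alpha_j>1/q$. If $q=\infty$, apply Lemma \ref{interp} to the value of the convolution at a fixed point, with all $\kappa_j=1$. If $q<\infty$, apply it to the pairing of the convolution with $h\in\ell^{q'}$. Again all $\kappa_i=1$, and $h$ has the indices $(1-1/q,1-1/q)$. The required conditions on the second indices are $\sum\beta_j\ge1$ and $\sum\beta_j\ge1/q$, respectively.

\textbf{``Only if'' part.}
If all $g_j=\one_{B_{NR}}$, the convolution is $\gtrsim R^{d(N-1)}$ on $B_R$. Hence $N-1+1/q\le\sum\alpha_j$, which is the inequality in (B). Assume now that equality holds.

Suppose that $\alpha_i=1$ for some $i\in S$, so that $\beta_i<1$. Replace $g_i$ by $\br\cdot^{-d}\one_{B_R}$. The convolution is then $\gtrsim R^{d(N-2)}\log R$ on $B_R$. So \eqref{young} gives $\log R\lesssim(\log R)^{\beta_i}$, a contradiction.

Finally, take $g_j=\br\cdot^{-d\alpha_j}\one_{B_{NR}}$ for all $j$. At $n\in B_R$ the convolution is at least a constant times
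\[
\sum_{\vec k\in(B_R)^{N-1}}\big(\br n+|\vec k|\big)^{-d(N-1+1/q)} .
\]
For $q<\infty$ this is $\gtrsim\br n^{-d/q}$. For $q=\infty$ and $n=0$ it is $\gtrsim\log R$. In both cases $(\log R)^{1/q_*}\lesssim(\log R)^{\sum\beta_j}$, as required.
\end{proof}

\subsection{The global inequality}
For $M\ge0$ put
\[
G_M(u_0,\dots,u_M)=\Big\|\sum_ku_0(k)\prod_{j=1}^Mu_j(k+n_j)\Big\|_{\ell^q_{n_1,\dots,n_M}},
\]
so that $G_0(u_0)=\|u_0\|_1$. This is the $\ell^q$ norm of the function $\sum_k\prod_{j=0}^Mu_j(k+n_j)$ on the quotient of $\Z^{(M+1)d}$ by the diagonal. Hence $G_M$ is symmetric in its arguments.

\begin{proposition}\label{global}
Let $p=1<q\le\infty$, and let $Y_j$ have type $(\gamma_j,\eta_j)\succeq(1/q,1/q)$. Then $G_m(u)\lesssim\prod_{j=0}^m\|u_j\|_{Y_j}$ holds if and only if $\mathrm{(C)}$ holds.
\end{proposition}

\begin{proof}
Note that $\gamma_j=1/q$ for $j\notin\Gamma$.

\textbf{``If'' part.}
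The set $\Gamma$ is nonempty, and by symmetry we may assume $\Gamma=\{0,\dots,M\}$. Minkowski's inequality in $n_{M+1},\dots,n_m$ gives
\[
G_m(u)\le G_M(u_0,\dots,u_M)\prod_{j>M}\|u_j\|_q,
\]
and $\|u_j\|_q\lesssim\|u_j\|_{Y_j}$ by Lemma \ref{types}. It remains to estimate $G_M$.

We use the unweighted inequality of \cite[Section 6.2]{GZ}. Let $0\le\theta<1$, $a_j>\theta$ and $\sum_{j=0}^M(a_j-\theta)=1-\theta$. Write $u_j=u_j^{\theta/a_j}u_j^{1-\theta/a_j}$ and put $n_0=0$. H\"older's inequality gives
\[
\sum_k\prod_ju_j(k+n_j)\le\Big(\sum_k\prod_ju_j(k+n_j)^{1/a_j}\Big)^\theta\prod_j\|u_j\|_{1/a_j}^{1-\theta/a_j}.
\]
Therefore
\begin{equation}\label{star}
\Big\|\sum_k\prod_ju_j(k+n_j)\Big\|_{\ell^{1/\theta}_{n_1,\dots,n_M}}\le\prod_j\|u_j\|_{1/a_j}.
\end{equation}
If the inequality in (C) is strict, use \eqref{star} with $\theta=1/q$ and suitable $a_j\in(1/q,\gamma_j)$.

Suppose that equality holds. If $M=0$, then $(\gamma_0,\eta_0)\succeq(1,1)$ and Lemma \ref{types} applies. If $M\ge1$ and $q=\infty$, apply Lemma \ref{interp} for fixed $n_1,\dots,n_M$, with all $\kappa_j=1$.

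If $M\ge1$ and $q<\infty$, pair with $h\in\ell^{q'}(\Z^{Md})$. In terms of the reciprocal exponent $a_h=1-\theta$ of $h$, the constraint in \eqref{star} reads
\[
\sum_{j=0}^Ma_j+Ma_h=M+1 .
\]
So Lemma \ref{interp} applies with $\kappa_j=1$ and $\kappa_h=M$, provided $\sum_{j\in\Gamma}\eta_j+1/q'\ge1$. This is the condition in (C).

\textbf{``Only if'' part.}
Taking all $u_j=\one_{B_{2R}}$ gives $1+m/q\le\sum_{j=0}^m\gamma_j$, which is the inequality in (C). Suppose that equality holds, and again let $\Gamma=\{0,\dots,M\}$. Then $\sum_{j\le M}\gamma_j=1+M/q$.

Take $u_j=\br\cdot^{-d\gamma_j}\one_{B_{2R}}$ for $j\le M$, and $u_j=\one_{B_{2R}}$ for $j>M$. Write $\nu=(n_1,\dots,n_M)$. If all $n_j\in B_R$, the sum over $k$ is at least a constant times
\[
\sum_{k\in B_R}\big(\br k+|\nu|\big)^{-d(1+M/q)} .
\]
The variables $n_j$ with $j>M$ contribute $R^{d(m-M)/q}$ to the norm, and this cancels the bound for $\prod_{j>M}\|u_j\|_{Y_j}$.

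If $M=0$ or $q=\infty$, the displayed sum is $\gtrsim\log R$ at $\nu=0$. Hence $\sum_{j\in\Gamma}\eta_j\ge1$. Otherwise the sum is $\gtrsim\br\nu^{-dM/q}$, whose $\ell^q$ norm over $(B_R)^M$ is $\gtrsim(\log R)^{1/q}$. Hence $\sum_{j\in\Gamma}\eta_j\ge1/q$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
By Proposition \ref{disc}, \eqref{P} is equivalent to \eqref{B} with $\Omega=\Omega_s$. We apply Theorem \ref{split} with $U=1$ and $w=\Omega_s$. In terms of $g_j=\br\cdot^{-s_j}|c_j|$ and the functionals of Lemma \ref{types}, condition (L) becomes
\begin{equation}\label{L2}
\Big\|g_0(n_0+\Sigma\vec k)\prod_{j=1}^mg_j(k_j)\Big\|_{\ell^p_{\vec k}\ell^q_{n_0}}\lesssim\prod_{j=0}^m\|g_j\|_{X_j}.
\end{equation}

Suppose that \eqref{P} holds. In \eqref{L2} and in $(\mathrm G_p)$, take all sequences but one equal to $\delta_0$. We obtain $\|g\|_q\lesssim\|g\|_{X_j}$ and $\|g\|_q\lesssim\|g\|_{Y_j}$. Testing on $\delta_\nu$ gives $s_j,t_j\ge0$, and Lemma \ref{types} gives the rest of (A).

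Now assume (A). If $p\ge q$, the left sides of \eqref{L2} and $(\mathrm G_q)$ are at most the products of the $\ell^q$ norms of the sequences. So \eqref{P} holds.

If $p<q$, then \eqref{P} is equivalent to \eqref{L2} and $(\mathrm G_p)$. Raise both inequalities to the power $p$, and reflect $g_1,\dots,g_m$ in the origin, which preserves $\|\cdot\|_{X_j}$. They become the inequalities of Propositions \ref{local} and \ref{global}, with $q/p$ in place of $q$ and with the functionals $\|g^{1/p}\|_{X_j}^p$ and $\|g^{1/p}\|_{Y_j}^p$. These functionals have types $(p\alpha_j,p\beta_j)$ and $(p\gamma_j,p\eta_j)$. Conditions (B) and (C) are unchanged when $1/p,1/q,\alpha_j,\beta_j,\gamma_j,\eta_j$ are all multiplied by $p$. The two propositions therefore finish the proof. \qed

\section{Back to pseudodifferential operators}

When all exponents are at least $1$, the duality in \cite[Propositions 7.1 and 7.2]{GZ} turns our results into statements about $K_\sigma$. We record the consequence for the Sj\"ostrand class.

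\begin{corollary}\label{sj}
Let $1\le p_j\le\infty$ and $s_j\in\R$ for $0\le j\le m$. Put
\[
e_j=\frac1{p_j\wedge2}-\frac{s_j}d,\qquad S=\{j:e_j\ge0\}.
\]
Then
\[
K_\sigma:J_{s_1}L^{p_1}\times\dots\times J_{s_m}L^{p_m}\longrightarrow J_{-s_0}L^{p_0'}
\]
is bounded for every $\sigma\in M^{\infty,1}(\R^D)$ if and only if $\sum_{j=0}^m1/p_j\ge1$, all $s_j\ge0$, and one of the following holds:
\begin{enumerate}
\item[(a)] $|S|\le1$;
\item[(b)] $\sum_{j\in S}e_j<1$;
\item[(c)] $\sum_{j\in S}e_j=1$, $e_j>0$ for all $j\in S$, and $p_j>1$ for at least two $j\in S$.
\end{enumerate}
\end{corollary}

\begin{proof}
For Schwartz $F$, the norm $\|F\|_{M^{1,\infty}}$ is comparable to the supremum of $|\br{\sigma,F}|$ over the unit ball of $M^{\infty,1}$. By \eqref{dual} and the uniform boundedness principle, boundedness of all $K_\sigma$ implies \eqref{P} with $(p,q)=(1,\infty)$, $q_j=p_j$ and $t_j=0$.

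Conversely, \eqref{P} gives
\[
|\br{J_{s_0}K_\sigma(f_1,\dots,f_m),f_0}|\lesssim\|\sigma\|_{M^{\infty,1}}\|f_0\|_{L^{p_0}}\prod_{j=1}^m\|f_j\|_{J_{s_j}L^{p_j}} .
\]
Since $\sigma$ is bounded and \eqref{P} forces $s_0\ge0$, the distribution $J_{s_0}K_\sigma(f_1,\dots,f_m)$ is a bounded function. So this estimate controls its $L^{p_0'}$ norm, also when $p_0=\infty$.

It remains to read off Theorem \ref{sharp}. Condition (A) says that all $s_j\ge0$, and (C) says that $\sum1/p_j\ge1$. In (B) we have $1-\alpha_j=e_j$ and $\beta_j\in\{0\}\cup[1/2,1)$. So the two definitions of $S$ agree, and $\sum_{j\in S}\beta_j\ge1$ exactly when at least two $j\in S$ have $p_j>1$.
\end{proof}

The case $m=1$, $s_0=0$ is \cite[Corollary 7.10]{GZ}, which extends \cite{Cu}. Some sufficient cases with $m\ge2$ were known: see Kato \cite{Ka} for bilinear operators in the Sj\"ostrand class, and \cite{KMT1,KMT2,Sh} for symbols of $S_{0,0}$ type.

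\end{document}
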